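# Short proofs of the derivation and uniqueness theorems for the Aronsson equation associated with Hörmander vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Y. Wang proved that absolute minimizers of $L^\infty$-functionals associated with Hörmander vector fields are viscosity solutions of the Aronsson equation, and that on Carnot groups these solutions are unique. We give short, elementary proofs of both theorems under weaker hypotheses. Theorem A derives the equation for every $C^1$ quasiconvex integrand by adding one explicit quadratic form to the test function. Theorem C proves uniqueness by maximizing a function over horizontal polygons. Its proof uses no group structure and applies to all smooth Hörmander vector fields.

## §1. Introduction

Aronsson [A] introduced absolutely minimizing Lipschitz extensions (AMLE) and related them to the $\infty$-Laplace equation. Jensen [J] showed that they are viscosity solutions of this equation and that its Dirichlet problem has only one solution. For general $L^\infty$-functionals the Aronsson equation was derived by Barron–Jensen–Wang [BJW] and Crandall [C], and for $C^1$ integrands by Crandall–Wang–Yu [CWY].

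The subelliptic theory began with Bieske [B] and Bieske–Capogna [BC]. Wang [W] then proved two general results: the derivation of the equation for Hörmander vector fields ([W, Theorem A]), and uniqueness on Carnot groups ([W, Theorem C]). The first was extended to $C^1$ integrands $f(x,p)$ by Wang–Yu [WY], and to $C^2$ integrands $f(x,s,p)$ by Pinamonti–Verzellesi–Wang [PVW]. Like [C], the papers [W] and [PVW] construct classical solutions of a Hamilton–Jacobi equation.

Wang's uniqueness proof combines sup/inf convolutions on the group, Jensen's maximum principle for semiconvex functions, two auxiliary equations, and $L^p$ approximation. Armstrong–Smart [AS] found a very short uniqueness argument for functions that obey comparison with cones. To apply it to the equation, one must first show that viscosity solutions obey this comparison. In Carnot groups that implication is usually deduced from uniqueness itself; see [CGPV, §1].

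We reprove both of Wang's theorems without these constructions. We first fix the terminology.

Let $\Omega\subset\mathbb R^n$ be a bounded domain and let $X_1,\dots,X_m$ be $C^2$ vector fields on $\Omega$. Write $Xu=(X_1u,\dots,X_mu)$, and $\xi\cdot X=\sum_i\xi_iX_i$ for $\xi\in\mathbb R^m$. The flow of a vector field $Z$ is denoted by $e^{tZ}$. *Hörmander's condition* means that the $X_i$ and their iterated commutators span $\mathbb R^n$ at each point.

The space $W^{1,\infty}_{cc}(\Omega)$ consists of the bounded functions whose distributional gradient $Xu$ is bounded. Under Hörmander's condition these functions have continuous representatives [GN], and, as in [W], we always use those.

**Definition 1.1.** Given $f\in C^1(\Omega\times\mathbb R\times\mathbb R^m)$, put
$$F(w,V)=\operatorname*{ess\,sup}_{x\in V}f(x,w(x),Xw(x)).$$
We call $u\in W^{1,\infty}_{cc}(\Omega)\cap C(\Omega)$ an *absolute minimizer* if $F(u,V)\le F(w,V)$ whenever $V\Subset\Omega$ is open and $w\in W^{1,\infty}_{cc}(V)\cap C(\bar V)$ equals $u$ on $\partial V$. When $f=|p|^2$, we call $u$ an AMLE.

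The Aronsson equation is
$$\mathcal A[u]:=-\sum_{i=1}^m X_i\big(f(x,u,Xu)\big)\,f_{p_i}(x,u,Xu)=0. \tag{1.1}$$

**Definition 1.2.** A function $u\in C(\Omega)$ is a *viscosity subsolution* of (1.1) if $\mathcal A[\phi](x_0)\le0$ whenever $\phi\in C^2(\Omega)$, $\phi(x_0)=u(x_0)$, and $u-\phi$ has a local maximum at $x_0$. For a *supersolution* one requires $\mathcal A[\phi](x_0)\ge0$ at local minima. A *solution* is both.

Thus $u$ is a supersolution exactly when $-u$ is a subsolution for the reflected integrand $\check f(x,s,p)=f(x,-s,-p)$.

**Theorem A.** *Let $f\in C^1(\Omega\times\mathbb R\times\mathbb R^m)$ be quasiconvex in $p$, that is, let each set $\{p:f(x,s,p)\le c\}$ be convex. Then every absolute minimizer is a viscosity solution of (1.1).*

This contains [W, Theorem A], where $f$ is also assumed to be $C^2$, independent of $s$ and homogeneous in $p$. Hörmander's condition plays no role beyond making $u$ continuous.

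**Corollary B.** *Every AMLE is a viscosity solution of $-\sum_{i,j}X_iu\,X_ju\,X_iX_ju=0$.*

The proof of Theorem A starts as in [C] and [W], by raising the Hessian of the test function. The simplification is that the Hamilton–Jacobi equation need only be solved to first order at one point, which is a matter of linear algebra. On a ball of radius $r$ the resulting error is $o(r)$, while a linear tilt produces a gain of order $r$.

We turn to uniqueness. For $f=f(p)$, equation (1.1) reads
$$-\sum_{i,j=1}^m f_{p_i}(Xu)f_{p_j}(Xu)\,X_iX_ju=0. \tag{1.2}$$

**Theorem C.** *Let $X_1,\dots,X_m$ be smooth and satisfy Hörmander's condition in a neighborhood of $\bar\Omega$. Let $f\in C^1(\mathbb R^m)$ be convex, positively homogeneous of degree $\alpha\ge1$, and positive away from $0$. Suppose that $u,v\in C(\bar\Omega)$ are respectively a viscosity subsolution and a viscosity supersolution of (1.2) in $\Omega$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.*

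*In particular, the Dirichlet problem for (1.2) has at most one viscosity solution in $C(\bar\Omega)$.*

In exponential coordinates, the horizontal fields of a Carnot group are smooth Hörmander fields on $\mathbb R^n$. Hence this contains [W, Theorem C], where $f$ is also assumed to be $C^2$ and strictly convex. Theorems A and C together give the following.

**Corollary D.** *Under the hypotheses of Theorem C, an absolute minimizer in $C(\bar\Omega)$ is determined by its boundary values.*

Wang raised the possibility of uniqueness for general Hörmander fields in [W, §1]. Manfredi–Mukherjee [MM, October 2026 version] list it as open, even for $f=|p|^2$. The preprint [Me] states a comparison theorem for such fields, with an argument modeled on an earlier version of [MM]. The current version of [MM] obtains its comparison theorem only under a nondegeneracy hypothesis or in special cases. We use neither paper.

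For Theorem C we prove comparison with cones directly from the equation, and then apply the argument of [AS]. The obstacle is that the Carnot–Carathéodory distance is not smooth. We replace it by the length of a polygon, penalizing both the position of the initial point and the number of sides. Varying the last side of an optimal polygon produces a smooth test function, and adding one more side identifies the direction of that last side.

Several ingredients of this step are borrowed. Bending a cone by a concave quadratic comes from [CEG]. Freezing a control to obtain a smooth upper bound is the usual way to prove semiconcavity of value functions [CS], and adding a short side is a needle variation. Control methods were applied to the Aronsson equation in [Y], [S] and [CWY].

Apart from the continuity statement above, we use only basic convexity, smooth dependence for ordinary differential equations, and the Chow–Rashevskii theorem.

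Theorem A is proved in §2, comparison with cones in §3, and Theorem C in §4.

## §2. Proof of Theorem A

There are two steps. We first correct the test function by a quadratic form and use it as a competitor. We then tilt it and obtain a contradiction at a point of contact.

**Proof of Theorem A.** Since $-u$ is an absolute minimizer for $\check f$, it is enough to show that $u$ is a subsolution. Suppose it is not. After a translation, there is $\phi\in C^2(\Omega)$ with
$$u\le\phi\ \text{ near }0,\qquad u(0)=\phi(0),\qquad \mathcal A[\phi](0)>0 .$$

Write $X\phi=\sigma(x)D\phi$, where $\sigma$ is the coefficient matrix of the fields. Set
$$\bar f(x,s,q)=f(x,s,\sigma(x)q),\qquad h(x)=\bar f(x,\phi(x),D\phi(x)),$$
$$b=Dh(0),\qquad e=\bar f_q(0,\phi(0),D\phi(0)).$$
Then $b\cdot e=-\mathcal A[\phi](0)<0$. The function $\bar f(x,\phi(x)+s,D\phi(x)+q)$ is $C^1$ in $(x,s,q)$. Therefore, for each fixed $C$ and as $r\to0$,
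$$\bar f(x,\phi(x)+s,D\phi(x)+q)=h(0)+b\cdot x+e\cdot q+o(r) \tag{2.1}$$
uniformly for $|x|\le r$, $|s|\le Cr^2$ and $|q|\le Cr$.

**Lemma 2.1.** *There are a quadratic form $Q$ and a constant $c>0$ such that $Q(x)\ge c|x|^2$ and $b\cdot x+e\cdot DQ(x)=0$ for all $x$.*

**Proof.** Take
$$Q(x)=\frac{(b\cdot x)^2}{2|b\cdot e|}+\Big(|x|^2-\frac{(e\cdot x)^2}{|e|^2}\Big).$$
Both terms are nonnegative. The second vanishes only on the line $\mathbb Re$, where the first is positive except at $0$. Their derivatives in the direction $e$ are $-b\cdot x$ and $0$. ∎

For small $r>0$ put
$$\Phi=\phi+Q-cr^2,\qquad V=\{x:\ |x|<r,\ u(x)>\Phi(x)\}.$$
For $|x|\le r$ we have $u-\Phi\le c(r^2-|x|^2)$, with equality at $0$. Hence $0\in V$ and $u=\Phi$ on $\partial V$. Moreover,
$$\phi-cr^2\le\Phi<u\le\phi\quad\text{in }V. \tag{2.2}$$
Absolute minimality, together with (2.1), (2.2) and Lemma 2.1, gives
$$F(u,V)\le F(\Phi,V)\le h(0)+o(r). \tag{2.3}$$

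We next need the known fact that, for quasiconvex $f$, an almost everywhere bound also holds in the viscosity sense (compare [W, Lemma 2.2] and [CGPV, §3]). Here is a direct proof.

**Lemma 2.2.** *If $\psi\in C^1(V)$ and $u-\psi$ has a local maximum at $y\in V$, then $f(y,u(y),X\psi(y))\le F(u,V)$.*

**Proof.** Otherwise choose $\beta$ with $F(u,V)<\beta<f(y,u(y),X\psi(y))$. The set
$$P=\{p:\ |p|\le\|Xu\|_{L^\infty(V)},\ f(y,u(y),p)\le\beta\}$$
is compact and convex, and does not contain $X\psi(y)$. By continuity of $f$ and $u$, it contains $Xu(x)$ for almost every $x$ near $y$. Choose $\zeta\in\mathbb R^m$ with $\zeta\cdot(p-X\psi(y))\le-2$ for all $p\in P$. With $Z=\zeta\cdot X$ and $w=u-\psi$, we then have $Zw\le-1$ almost everywhere near $y$.

Let $\rho$ be a smooth probability density supported close to $y$. For small $|t|$, let $\rho_t$ be its push-forward by $e^{tZ}$. Since $Z$ is $C^2$, the density $\rho_t$ is $C^1$ in $(t,x)$ and satisfies $\partial_t\rho_t=-\operatorname{div}(\rho_tZ)$. By the definition of the distributional derivative,
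$$\frac d{dt}\int w(e^{tZ}x)\rho(x)\,dx=\frac d{dt}\int w\rho_t=-\int w\operatorname{div}(\rho_tZ)=\int\rho_t\,Zw\le-1 .$$
Integrate over $[-t,0]$ and let $\rho$ concentrate at $y$. This gives $w(e^{-tZ}y)\ge w(y)+t$ for all small $t>0$, so $y$ is not a local maximum of $w$. ∎

To finish the proof, set
$$\psi(x)=\Phi(x)+\delta r\,e\cdot x,\qquad \delta=\frac c{2|e|}.$$
The function $u-\psi$ equals $cr^2$ at $0$ and is at most $cr^2/2$ on $\partial V$. It therefore attains its maximum over $\bar V$ at some $y\in V$. Apply (2.1) at $y$, with $s=u(y)-\phi(y)$ and $q=DQ(y)+\delta re$. By (2.2) and Lemma 2.1,
$$f(y,u(y),X\psi(y))=h(0)+\delta|e|^2r+o(r).$$
For small $r$ this exceeds $F(u,V)$, by (2.3). This contradicts Lemma 2.2. ∎

## §3. Comparison with cones

In this section and the next we assume the hypotheses of Theorem C. After multiplying the $X_i$ by a cutoff equal to $1$ near $\bar\Omega$, we may suppose that they are smooth and compactly supported on $\mathbb R^n$.

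The function $H=f^{1/\alpha}$ is positively homogeneous of degree one and has convex sublevel sets, so it is convex. It is positive and $C^1$ away from $0$. Consequently
$$H(p)=\max_{\xi\in K}\xi\cdot p$$
for a compact convex set $K\subset\mathbb R^m$ with $0$ in its interior. We shall use the following implication:
$$\xi\in K,\ \ p\ne0,\ \ H(p)\le\xi\cdot p\quad\Longrightarrow\quad \xi\text{ is a positive multiple of }f_p(p). \tag{3.1}$$
Indeed, the nonnegative function $p'\mapsto H(p')-\xi\cdot p'$ then vanishes at $p$, so $\xi=DH(p)$.

**Definition 3.1.** A *polygon* from $y$ to $x$ with $k\ge0$ sides is a list of pairs $(t_j,\xi_j)\in[0,\infty)\times K$, $1\le j\le k$, such that
$$x=e^{t_k\xi_k\cdot X}\circ\cdots\circ e^{t_1\xi_1\cdot X}(y).$$
Its *length* is $T=\sum_jt_j$. We write $d(y,x)$ for the infimum of the lengths of polygons from $y$ to $x$.

The function $d$ satisfies the triangle inequality, though it need not be symmetric. Since the fields are bounded, $|x-y|\le C_0\,d(y,x)$ for some constant $C_0>0$.

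We use the Chow–Rashevskii theorem ([Ch]; see [ABB, §3.2]) in the following form. *If smooth fields $X_i$ satisfy Hörmander's condition near $x$, then for every $\epsilon>0$ the points reached from $x$ by following finitely many integral curves of the $\pm X_i$, for total time less than $\epsilon$, form a neighborhood of $x$.*

Since $K$ contains a ball about $0$, it follows that $d(x,y)+d(y,x)\to0$ as $y\to x\in\bar\Omega$. By the triangle inequality and connectedness, $d$ is finite and continuous on $\bar\Omega\times\bar\Omega$.

**Proposition 3.2.** *Let $u\in C(\Omega)$ be a viscosity subsolution of (1.2). Let $z\in\Omega$ and $0<C_0r<\operatorname{dist}(z,\partial\Omega)$, and put $B=\{x:d(z,x)\le r\}$. Then*
$$u(x)\le u(z)+\frac{d(z,x)}r\Big(\max_Bu-u(z)\Big)\qquad\text{for all }x\in B. \tag{3.2}$$

**Proof.** The set $B$ is a compact subset of $\Omega$. Normalize $u(z)=0$, put $M=\max_Bu\ge0$, and suppose that (3.2) fails at $x_*\in B$. Then $d(z,x_*)<r$, and there is a polygon from $z$ to $x_*$ of length $T_*<r$ with $u(x_*)>MT_*/r$.

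Take $c$ slightly larger than $M/r$, and then $\kappa>0$ small, so that $g(t)=ct-\kappa t^2$ satisfies
$$g'(r)>0,\qquad g(r)>M,\qquad 2\mu:=u(x_*)-g(T_*)>0 .$$
The function $g$ increases on $[0,r]$. Let $r_1\in[0,r)$ be defined by $g(r_1)=M$. Fix $\lambda>0$ so large that
$$\lambda|y-z|^2\le M\quad\Longrightarrow\quad y\in\Omega,\quad u(y)<\mu,\quad d(z,y)<r-r_1 . \tag{3.3}$$
These choices remain fixed. Only the parameter $\eta$ introduced next will tend to $0$.

*Step 1: an optimal polygon.* For small $\eta>0$, maximize
$$J=u(x)-g(T)-\lambda|y-z|^2-\eta k$$
over all polygons with endpoint $x\in B$ and length $T\le r$. Here $y$ is the initial point and $k$ is the number of sides.

The polygon from $z$ to $x_*$ gives $J\ge\mu$ when $\eta$ is small, so only $k\le M/\eta$ need be considered. For each $k$, the data $(x,(t_j,\xi_j)_j)$ range over a compact set and determine $y$ continuously. Thus a maximizer exists. We fix one.

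Since $J\ge\mu$, we have $u(x)\ge\mu$, $T\le r_1$ and $\lambda|y-z|^2\le M$. By (3.3),
$$d(z,x)\le d(z,y)+T<r,$$
so $x$ is an interior point of $B$. Also $u(y)<\mu\le u(x)$, so $k\ge1$. Finally $t_k>0$, since otherwise deleting the last side would increase $J$.

*Step 2: two variations.* Define
$$\Gamma=e^{-t_1\xi_1\cdot X}\circ\cdots\circ e^{-t_k\xi_k\cdot X},\qquad \Psi(x')=\lambda|\Gamma(x')-z|^2,$$
so that $\Gamma(x)=y$. For $\zeta\in K$ put
$$G_\zeta(x',s)=g(T+s)+\Psi(e^{-s\zeta\cdot X}x').$$

The map $\Gamma$ is the flow, for a time at most $r$, of a time-dependent field whose spatial derivatives have bounds depending only on $X$ and $K$. Gronwall's inequality, applied to the first two variational equations, bounds $D\Gamma$ and $D^2\Gamma$ independently of the polygon. Hence the derivatives of $G_\zeta$ up to order two are bounded on $B\times[-r,r]$, *uniformly in $\eta$ and $\zeta$*.

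Write $\xi=\xi_k$, $Z=\xi\cdot X$ and $p=X\Psi(x)$. Then
$$\partial_sG_\zeta(x,0)=g'(T)-\zeta\cdot p .$$

First replace $t_k$ by $t_k+s$ and move the endpoint to $x'$. The initial point becomes $\Gamma(e^{-sZ}x')$, so maximality gives
$$u(x')-G_\xi(x',s)\le u(x)-G_\xi(x,0)\qquad\text{for }(x',s)\text{ near }(x,0). \tag{3.4}$$
Taking $x'=x$, with $s$ of either sign, we find $\partial_sG_\xi(x,0)=0$. That is,
$$\xi\cdot p=g'(T)\ge g'(r)>0. \tag{3.5}$$

Next keep the endpoint $x$ and append a new last side $(s,\zeta)$, with $\zeta\in K$ and $0\le s\le r-r_1$. Maximality, Taylor's formula and (3.5) give
$$0\le G_\zeta(x,s)-G_\zeta(x,0)+\eta\le s(\xi\cdot p-\zeta\cdot p)+Cs^2+\eta,$$
where $C$ is independent of $\eta$ and $\zeta$. Choose $s=\sqrt\eta$ and maximize over $\zeta$ to obtain
$$H(p)\le\xi\cdot p+(C+1)\sqrt\eta . \tag{3.6}$$

*Step 3: the test function.* Set
$$\ell(x')=\frac{D\Psi(x)\cdot(x'-x)}{g'(T)},\qquad \phi(x')=G_\xi(x',\ell(x')).$$
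The function $\phi$ is smooth, and $u-\phi$ has a local maximum at $x$ by (3.4). Since $\partial_sG_\xi(x,0)=0$, we have $X\phi(x)=p$. Let $S$ be the matrix $(X_iX_j\phi(x))_{i,j}$. The subsolution inequality says that
$$f_p(p)\cdot Sf_p(p)\ge0. \tag{3.7}$$

We now compute $\xi\cdot S\xi=ZZ\phi(x)$. Put $l(t)=\ell(e^{tZ}x)$ and $\theta(t)=\Psi(e^{tZ}x)$. Then $l(0)=0$, and (3.5) gives $l'(0)=1$ and $\theta'(0)=g'(T)$. Moreover,
$$\phi(e^{tZ}x)=g(T+l(t))+\theta(t-l(t)).$$
Differentiating twice at $t=0$ yields
$$\xi\cdot S\xi=g''(T)+\big(g'(T)-\theta'(0)\big)l''(0)=-2\kappa . \tag{3.8}$$

By the bounds in Step 2 and the inequality $g'(T)\ge g'(r)$, the triple $(\xi,p,S)$ stays bounded as $\eta\to0$. Pass to a subsequential limit, keeping the same notation. In the limit $\xi\in K$, while (3.5) and (3.6) give $p\ne0$ and $H(p)\le\xi\cdot p$. By (3.1), $\xi$ is a positive multiple of $f_p(p)$. Both (3.7) and (3.8) hold in the limit, and they now contradict each other. ∎

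## §4. Proof of Theorem C

What remains is the argument of Armstrong–Smart [AS], which we write in terms of pairs of points.

**Lemma 4.1.** *Let $u,v$ be as in Theorem C. Let $z\in\Omega$ and $0<2C_0\epsilon<\operatorname{dist}(z,\partial\Omega)$. If $d(y,z)\le\epsilon$ and $d(z,x)\le\epsilon$, then there are $x',y'\in\Omega$ with $d(z,x')\le2\epsilon$ and $d(y',z)\le2\epsilon$ such that*
$$2u(x)\le u(z)+u(x'),\qquad 2v(y)\ge v(z)+v(y'). \tag{4.1}$$

**Proof.** For the first inequality, use Proposition 3.2 with $r=2\epsilon$, and let $x'$ maximize $u$ on $B$. For the second, do the same with $-v$ and $\check f(p)=f(-p)$. This replaces $K$ by $-K$, and hence interchanges the two arguments of $d$. ∎

**Proof of Theorem C.** Suppose that $\max_{\bar\Omega}(u-v)>0$. For $\epsilon>0$, let
$$\Lambda=\max\{u(x)-v(y):\ x,y\in\bar\Omega,\ d(y,x)\le2\epsilon\}\ \ge\ \max_{\bar\Omega}(u-v)>0 .$$
The functions $u,v$ are uniformly continuous, $u\le v$ on $\partial\Omega$, and $|x-y|\le2C_0\epsilon$ for all competing pairs. We may therefore fix $\epsilon$ so small that every maximizing pair $(x,y)$ satisfies
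$$\operatorname{dist}(x,\partial\Omega)>3C_0\epsilon. \tag{4.2}$$
Let $a$ be the largest value of $u(x)$ among maximizing pairs. Call a maximizing pair *extremal* if $u(x)=a$.

**Claim 4.2.** *If $(x,y)$ is extremal, $d(y,z)\le\epsilon$ and $d(z,x)\le\epsilon$, then $(z,z)$ is extremal.*

By (4.2), Lemma 4.1 applies at $z$. Subtracting its two inequalities gives
$$2\Lambda\le\big(u(x')-v(z)\big)+\big(u(z)-v(y')\big).$$
Each bracket is at most $\Lambda$. Hence both $(x',z)$ and $(z,y')$ are maximizing pairs, so $u(x')\le a$ and $u(z)\le a$. Since $2a\le u(z)+u(x')$ by (4.1), both values equal $a$. It follows that $u(z)-v(z)=u(x')-v(z)=\Lambda$, which proves the claim.

Now consider
$$E=\{z\in\bar\Omega:\ u(z)=a,\ v(z)=a-\Lambda\},$$
the set of $z$ for which $(z,z)$ is extremal. It is compact, and it lies in $\Omega$ by (4.2).

The set $E$ is nonempty. Indeed, let $(x,y)$ be an extremal pair, and take polygons from $y$ to $x$ whose lengths tend to $d(y,x)$. By (4.2), their midpoints have a limit point $z\in\Omega$. By continuity of $d$, we have $d(y,z)\le\epsilon$ and $d(z,x)\le\epsilon$. Claim 4.2 gives $z\in E$.

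The set $E$ is also open. If $z_0\in E$, then every $z$ sufficiently close to $z_0$ satisfies $d(z_0,z)\le\epsilon$ and $d(z,z_0)\le\epsilon$. Claim 4.2, applied with $x=y=z_0$, gives $z\in E$.

A nonempty compact subset of $\mathbb R^n$ cannot be open. This contradiction shows that $u\le v$ in $\Omega$. Uniqueness follows by exchanging the roles of two solutions. ∎

## References

[A] G. Aronsson, *Extension of functions satisfying Lipschitz conditions*. Ark. Mat. 6 (1967), 551–561.

[ABB] A. Agrachev, D. Barilari, U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry*. Cambridge University Press, 2020.

[AS] S. N. Armstrong, C. K. Smart, *An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions*. Calc. Var. Partial Differential Equations 37 (2010), 381–384.

[B] T. Bieske, *On $\infty$-harmonic functions on the Heisenberg group*. Comm. Partial Differential Equations 27 (2002), 727–761.

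[BC] T. Bieske, L. Capogna, *The Aronsson–Euler equation for absolutely minimizing Lipschitz extensions with respect to Carnot–Carathéodory metrics*. Trans. Amer. Math. Soc. 357 (2005), 795–823.

[BJW] E. N. Barron, R. Jensen, C. Y. Wang, *The Euler equation and absolute minimizers of $L^\infty$ functionals*. Arch. Ration. Mech. Anal. 157 (2001), 255–283.

[C] M. G. Crandall, *An efficient derivation of the Aronsson equation*. Arch. Ration. Mech. Anal. 167 (2003), 271–279.

[CEG] M. G. Crandall, L. C. Evans, R. Gariepy, *Optimal Lipschitz extensions and the infinity Laplacian*. Calc. Var. Partial Differential Equations 13 (2001), 123–139.

[CGPV] L. Capogna, G. Giovannardi, A. Pinamonti, S. Verzellesi, *The asymptotic $p$-Poisson equation as $p\to\infty$ in Carnot–Carathéodory spaces*. Math. Ann. 390 (2024), 2113–2153.

[Ch] W.-L. Chow, *Über Systeme von linearen partiellen Differentialgleichungen erster Ordnung*. Math. Ann. 117 (1939), 98–105.

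[CS] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*. Birkhäuser, 2004.

[CWY] M. G. Crandall, C. Y. Wang, Y. Yu, *Derivation of the Aronsson equation for $C^1$ Hamiltonians*. Trans. Amer. Math. Soc. 361 (2009), 103–124.

[GN] N. Garofalo, D. M. Nhieu, *Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot–Carathéodory spaces*. J. Anal. Math. 74 (1998), 67–97.

[J] R. Jensen, *Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient*. Arch. Ration. Mech. Anal. 123 (1993), 51–74.

[Me] G. Neelakantan Memana, *Comparison theorems for weak solutions of nonlinear maximally sub-elliptic PDEs*. arXiv:2604.12291.

[MM] J. J. Manfredi, S. Mukherjee, *Comparison principles for degenerate sub-elliptic equations in non-divergence form*. arXiv:2409.15144, version dated October 18, 2026.

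[PVW] A. Pinamonti, S. Verzellesi, C. Y. Wang, *The Aronsson equation for absolute minimizers of supremal functionals in Carnot–Carathéodory spaces*. Bull. Lond. Math. Soc. 55 (2023), 998–1018.

[S] P. Soravia, *On Aronsson equation and deterministic optimal control*. Appl. Math. Optim. 59 (2009), 175–201.

[W] C. Y. Wang, *The Aronsson equation for absolute minimizers of $L^\infty$-functionals associated with vector fields satisfying Hörmander's condition*. Trans. Amer. Math. Soc. 359 (2007), 91–113. Our citations follow the numbering of arXiv:math/0307198.

[WY] C. Y. Wang, Y. Yu, *Aronsson's equations on Carnot–Carathéodory spaces*. Illinois J. Math. 52 (2008), 757–772.

[Y] Y. Yu, *$L^\infty$ variational problems and Aronsson equations*. Arch. Ration. Mech. Anal. 182 (2006), 153–180.
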